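# ON GROWTH, OVERTAKING STRINGS, AND THE SPECTRUM OF KPZ EXPONENTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article develops a controlled expansion of the strong-coupling exponents of Kardar-Parisi-Zhang growth about one dimension. The substrate is a hierarchical bundle of lines with dimension $d$ slightly above one. The dynamics is short-ranged, Galilei invariant, and driven by uncorrelated noise. Its roughness exponent is $\chi=1/2-\gamma\,(d-1)$, with corrections exponentially small in $1/(d-1)$. The universal constant $\gamma$ is determined by the probability that one directed string *overtakes* another before they first touch. The stationary state is directed, yet $\chi$ takes a *continuum* of values. Hence Lässig's quantization condition $\chi=2/(k_0+2)$ is not a general law of directed growth. The derivation is a renormalization group argument with one-dimensional KPZ universality as its input. It is not a mathematical proof, and it does not determine the exponents in $d=2$ or $d=3$.

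## 1 Introduction

Two pictures of critical exponents have shaped statistical field theory. In the renormalization group, exponents are smooth functions of the dimension and can be expanded about a dimension where the theory is simple. In conformal field theory, the consistency of the operator algebra can restrict them to a discrete list. We ask which picture applies to surfaces governed by the Kardar-Parisi-Zhang (KPZ) equation [1],

$$\partial_t h=\tfrac12\nabla^2h+\tfrac12(\nabla h)^2+\eta . \tag{1.1}$$

In the strong-coupling regime, height differences over a distance $r$ scale as $r^\chi$, and times scale as $r^z$. Galilei invariance gives $z=2-\chi$. In one dimension $\chi=1/2$, and the fixed point has been constructed exactly [2,3,4].

Lässig [5,6] argued for the discrete picture. His premises are:

- (a) local dynamics with short-ranged Gaussian noise;
- (b) Galilei invariance;
- (c) a stationary state whose height differences scale with a single exponent, encoded in an operator product expansion;
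- (d) *directedness*, that is, no symmetry under $h\to-h$.

In the equation of motion for the vertex fields $e^{qh}$, contractions at a cutoff $a_0$ produce terms $a_0^{(k+2)\chi-2}q^k$. One of them survives the continuum limit as an anomaly if

$$\chi=\frac{2}{k_0+2} \tag{1.2}$$

for an integer $k_0$. He inferred from (d) that such an anomaly must exist with $k_0$ odd. This led to $\chi=2/5$ in $d=2$ and $\chi=2/7$ in $d=3$.

Simulations now give $\chi=0.3869(4)$ and $0.3135(15)$ [7,8], although they support (c) and (d) [8,9]. They do not tell us whether one of the premises or the reasoning is at fault. Real-space and functional renormalization yield continuous curves $\chi(d)$, but have no small parameter [10,11]. The closest controlled calculation is the expansion of Derrida and Griffiths on diamond lattices [12,13]. It starts from a single path with no transversal freedom and lacks Galilei invariance, so it does not test (1.2). A recent survey records neither an exact solution nor a controlled expansion above one dimension [14].

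Here we construct such an expansion, on a family of substrates that respects (a) and (b). We obtain

$$\chi=\frac12-\gamma\,(d-1)+O\!\left(2^{-y/[2(d-1)]}\right),\qquad \gamma=\frac12\log_2\frac1\rho . \tag{1.3}$$

The exponent $y>0$ governs corrections to scaling in one dimension. The universal number $0<\rho<1$ belongs to a system of just two coupled chains. The stationary state scales with a single exponent and is directed, but $\chi$ varies continuously.

### 1.1 Coupled chains and directed strings

We take the substrate to be a bundle of chains with a coordinate $x\in\mathbb R$ and labels $a\in\Gamma$. The Hopf-Cole field $Z_a=e^{h_a}$ obeys the Itô equation

$$\partial_tZ_a=\tfrac12\partial_x^2Z_a+\sum_b\varepsilon_{ab}Z_b+\eta_aZ_a , \tag{1.4}$$

with flat initial state $Z_a=1$ and

$$\langle\eta_a(x,t)\eta_b(x',t')\rangle=\delta_{ab}\,\delta(x-x')\,\delta(t-t').$$

The rates $\varepsilon_{ab}\ge0$ are symmetric, summable, and translation invariant on $\Gamma$. Up to a constant velocity,

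$$\partial_th_a=\tfrac12\partial_x^2h_a+\tfrac12(\partial_xh_a)^2+\sum_b\varepsilon_{ab}\,e^{h_b-h_a}+\eta_a . \tag{1.5}$$

For nearest-neighbor rates on $\Gamma=\mathbb Z^{d-1}$, this is a standard discretization of (1.1). Galilei invariance along $x$ is exact for every $\Gamma$.

The height at a point $P=(x,a)$ is the logarithm of the partition function of a directed string. The string starts at $P$ and runs backward through the medium for a time $s\le t$. It diffuses along the chains and hops between them at a *cost* $\ln(1/\varepsilon_{ab})$. Brackets denote averages over the medium.

### 1.2 Overview of this article

Section 2 derives an exact identity that expresses height correlations through the *parity* of a pair of strings. Section 3 constructs the fixed points and obtains (1.3), under assumptions on one-dimensional systems that are listed there. Section 4 shows that these fixed points are directed. It also gives a universal measure of directedness for Euclidean substrates. The required large-deviation calculation is in the Appendix.

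## 2 The parity of two strings

Two strings on a single chain cannot exchange their order without touching. On a bundle, one can pass the other on a different chain. This Section shows that such events account for the entire change of the height-difference correlation function.

The method of Gaussian integration by parts, with the exchangeability of two strings after their first meeting, is due to Gu and Quastel [15] for a single chain. Related formulas at the one-dimensional fixed point appear in refs. [16,17]. We apply the method to bundles, where the sign of the meeting becomes random.

### 2.1 Correlation functions and first contact

We smooth the noise along $x$, with an even covariance $R$, and take $R\to\delta$ at the end, as in ref. [15]. Let $\mu_P(x',b,s)$ be the thermal density at time $s$ of the string starting from $P$.

Translating $P$ is equivalent to translating the medium. Hence

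$$\partial_xh(P)=\int_0^t ds\sum_b\int dx'\,\mu_P(x',b,s)\,\partial_{x'}\eta_b(x',t-s). \tag{2.1}$$

We multiply by a function $\Phi$ of the heights at points $P_j$ and integrate by parts over $\eta$. Derivatives acting on $\mu_P$ give two terms. One contains $R'(0)=0$. The other contains $\iint R'(x'-x'')\mu_P(x')\mu_P(x'')$, which vanishes because $R'$ is odd.

The derivative of $h(P_j)$ with respect to the noise is the density $\mu_j$ of the string from $P_j$. With $\Phi_j=\partial\Phi/\partial h(P_j)$, we are left with

$$\langle\partial_xh(P)\,\Phi\rangle=\sum_j\Big\langle\Phi_j\int ds\sum_b\iint R'(x'-x'')\,\mu_P(x',b,s)\,\mu_j(x'',b,s)\Big\rangle . \tag{2.2}$$

As $R\to\delta$, the double integral tends to $-\tfrac12\int dx'\,J$, where

$$J=\mu_j\,\partial_{x'}\mu_P-\mu_P\,\partial_{x'}\mu_j . \tag{2.3}$$

The quantity $J$ is a probability current. In a fixed medium, the two strings are independent Markov processes with the same generator. We call it a *contact* when they have the same coordinate and the same label. After their first contact they are exchangeable. As in the Karlin-McGregor formula [18], this implies

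$$\mu_P(1)\mu_j(2)-\mu_j(1)\mu_P(2)=K(1,2)-K(2,1), \tag{2.4}$$

where $K$ is the density of pairs that have not yet been in contact.

The relative coordinate $\Delta$ diffuses with generator $\partial_\Delta^2$, and $K$ vanishes at contact. The currents into contact from the right and from the left are therefore $\partial_\Delta K(0^+)$ and $-\partial_\Delta K(0^-)$. A hop lands exactly at contact with probability zero.

Now differentiate (2.4) at $\Delta=0$. The left side gives $J$, and the right side gives the difference of the two currents. Thus

$$\Pi(P,P_j)\equiv\int ds\sum_b\int dx'\,J=p_+-p_- . \tag{2.5}$$

Here $p_+$ is the thermal probability that first contact occurs with the string from $P$ arriving from the right. Similarly, $p_-$ refers to arrival from the left. We call $\Pi$ the parity. Combining (2.2) and (2.5) gives

$$\langle\partial_xh(P)\,\Phi\rangle=-\frac12\sum_j\langle\Pi(P,P_j)\,\Phi_j\rangle . \tag{2.6}$$

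This identity holds for every bundle and every time, with $|\Pi|\le1$ and $\Pi(P,P)=0$.

### 2.2 Results and discussion

Consider two points on the same chain, and let $S(x)=\langle[h(x)-h(0)]^2\rangle$. Eq. (2.6) gives

$$S'(x)=\langle\Pi(x,0)\rangle,\qquad \big\langle e^{q[h(x)-h(0)]}\big\rangle\le e^{q^2|x|/2}. \tag{2.7}$$

The inequality follows by differentiating the exponential moment with respect to $x$. It bounds all moments of height differences uniformly in time.

For a finite bundle in the stationary state, $S(x)\simeq D|x|$ at large distances. The *amplitude* $D$ is the mean parity of two strings starting far apart, so $D\le1$. Two limits check this:

- On a single chain, the strings always meet from their original side. Hence $D=1$, the known Brownian value.
- On $N$ chains with infinitely fast hopping, the first crossing in $x$ is a contact with probability $1/N$. Otherwise contact follows immediately, from a random side. Hence $D=1/N$, as expected from averaging $N$ independent noises.

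The parity also determines the replica energy

$$E(q)=\lim_{t\to\infty}t^{-1}\ln\langle e^{qh}\rangle,\qquad q>0 .$$

Its slope $f=E'(0^+)$ is the mean growth velocity. In the ensemble weighted by $e^{qh(0)}$, the surface has a stationary mountain that rises with velocity $E'(q)$. Far from the top, its flanks are ordinary surfaces with a slope $\mp\theta(q)$. By Galilei invariance,

$$E'(q)=f+\tfrac12\theta(q)^2 . \tag{2.8}$$

Eq. (2.6) with $\Phi=e^{qh(0)}$ evaluates this slope:

$$\theta(q)=\tfrac12\,q\,D(q),\qquad E'(q)=f+\tfrac18\,q^2D(q)^2 . \tag{2.9}$$

The *running amplitude* $D(q)$ is the mean parity at large separation in the weighted ensemble. For a finite bundle, $D(q)\to D$ as $q\to0$. For one chain, (2.9) reproduces the Bethe ansatz result $E=fq+q^3/24$ [19].

In this language, the quantization (1.2) requires $D(q)\sim q^{(k_0-2)/2}$. We now construct substrates on which the parity decays with an adjustable power.

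## 3 Renormalization near one dimension

A finite bundle is a one-dimensional system on large scales. At a height scale $\sigma$, its natural units of length and time are

$$\ell=\sigma^2/D,\qquad \tau=\sigma^3/D^2 . \tag{3.1}$$

These follow from $S(\ell)=\sigma^2$ and $\ell^2/\tau=\sigma$. In these units, the fixed point has no free parameter.

We assume one-dimensional KPZ universality in the following form.

**(U1)** Two independent copies of the fixed point, coupled by hopping at a finite cost, flow back to that fixed point with a nonzero amplitude.

**(U2)** The fixed point is stable. Apart from the mean velocity and the amplitude, all perturbations compatible with reflection and Galilei invariance decay at least as $\sigma^{-y}$, with some $y>0$. Renormalization over a finite range of scales depends smoothly on these perturbations.

Convergence to the fixed point is a theorem for a single chain [4]. We do not prove (U1) or (U2). Neither statement makes any assumption about a dimension above one.

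### 3.1 Two chains

Consider two chains with hopping rate $e^{-c}$. For $c\to\infty$, each chain reaches the fixed point before hopping becomes important. The entropy of the hopping times, of order $\ln c$, is negligible compared with the cost $c$. In the units (3.1) with $\sigma=c$, this is therefore the problem described in (U1), with unit cost.

Its large-distance amplitude is a universal number,

$$\rho=\lim_{c\to\infty}\ \lim_{x\to\infty}\ \lim_{t\to\infty}\langle\Pi(x,0)\rangle,\qquad 0<\rho\le1 . \tag{3.2}$$

The running amplitude depends only on $qc$ and tends to $\rho$ as $qc\to0$.

This function is not constant. To see this, note first that two chains grow faster than one, $f_2>f_1$. Take the optimal string on the first chain and cut it into pieces of duration $c^3$. With positive probability, the independent second chain connects the ends of a piece with a gain exceeding $2c$. Replacing these pieces increases the velocity.

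For $qc\gg1$, on the other hand, hops of the weighted string are suppressed by $e^{-qc}$. Then $E(q)$ approaches its single-chain value, and (2.9) gives

$$D(q)^2\simeq1-\frac{8(f_2-f_1)}{q^2}. \tag{3.3}$$

Thus $D(q)$ tends to one at large $qc$, but lies below one at finite $qc$. Overtaking survives in the scaling limit.

The side of first contact is decided in a window of size $c^2\times c^3$ around the contact point. Reducing $q$ from order $1/c$ to zero changes the statistical weights in that window. We make one further assumption:

**(U3)** A local configuration that has positive probability at finite $qc$ retains positive probability at $qc=0$.

It follows that $\rho<1$. Assumption (U3) is needed only for this strict inequality. The violation of Lässig's rule found below does not depend on it.

### 3.2 The hierarchical substrate

Let $\Gamma$ be the set of binary sequences $(a_1,a_2,\dots)$ with finitely many nonzero digits. A hop flips one digit, and digit $n$ flips at the rate

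$$\varepsilon_n=e^{-c_n},\qquad c_n=c_1B^{\,n-1}, \tag{3.4}$$

where $c_1$ and $B$ are large. All chains are equivalent and all noises are independent. The rates decay faster than any power of the number of chains within reach.

Let $\Gamma_n$ be the bundle obtained by keeping the first $n$ digits, and let $D_n$ be its amplitude. Then $\Gamma_{n+1}$ consists of two copies of $\Gamma_n$, coupled at cost $c_{n+1}$. The copies have exactly the same mean velocity, so no tuning is required.

Denote by $g_n$ the irrelevant couplings of $\Gamma_n$ at the height scale $c_{n+1}$, in the units (3.1). In those units, the new hopping cost is one. The coupled pair is therefore specified by $g_n$ alone, and

$$D_{n+1}=\mathcal R(g_n)\,D_n,\qquad g_{n+1}=\mathcal G_B(g_n). \tag{3.5}$$

Here $\mathcal R(0)=\rho$. The map $\mathcal G_B$ couples the two copies and then increases the height scale by the factor $B$.

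This map is a contraction for large $B$. By (U1) and smoothness, there is a fixed factor $B_0$ that carries every pair with sufficiently small $g$ into the linear neighborhood of the one-dimensional fixed point. By (U2), the remaining factor $B/B_0$ reduces the deviations by at least $(B/B_0)^{-y}$. On a fixed ball around $g=0$, we obtain

$$\|\mathcal G_B(g)\|\le CB^{-y},\qquad \|\mathcal G_B(g)-\mathcal G_B(g')\|\le CB^{-y}\|g-g'\| , \tag{3.6}$$

with $C$ independent of $B$.

For large $c_1$, the initial coupling $g_0$ lies in this ball. Hence $g_n$ converges geometrically to a unique fixed point $g^*(B)=O(B^{-y})$, which depends continuously on $B$. It follows that

$$\frac{D_{n+1}}{D_n}\to\rho_B\equiv\mathcal R(g^*)=\rho+O(B^{-y}). \tag{3.7}$$

Since $D_n\le1$ for all $n$ by (2.7), we also have $\rho_B\le1$.

### 3.3 Exponents

Viewed at level $n$, the infinite bundle is specified by $g_n$ and by the remaining costs $1,B,B^2,\dots$. These data become independent of $n$. By (3.1), the height correlations are therefore asymptotically invariant under

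$$h\to Bh,\qquad x\to\frac{B^2}{\rho_B}\,x,\qquad t\to\frac{B^3}{\rho_B^2}\,t , \tag{3.8}$$

with the mean growth subtracted. All moments of height differences scale with one exponent, up to amplitudes periodic in $\ln x$. We read off

$$\chi=\frac{\ln B}{2\ln B+\ln(1/\rho_B)},\qquad z=2-\chi . \tag{3.9}$$

Each step (3.8) doubles the number of chains within reach of a string. The dimension of the substrate is thus

$$d=1+\frac{\ln2}{2\ln B+\ln(1/\rho_B)} . \tag{3.10}$$

Eliminating $\ln B$ gives

$$\chi=\tfrac12-\tfrac12(d-1)\log_2(1/\rho_B).$$

Together with (3.7) and $B\sim2^{1/[2(d-1)]}$, this is Eq. (1.3). The expansion in $d-1$ terminates at first order.

Written in the form (1.2), the result reads

$$k_0=2+\frac{2\ln(1/\rho_B)}{\ln B}. \tag{3.11}$$

For large $B$, (U1) and (U2) alone give $2\le k_0<3$, which excludes every odd integer. With (U3), $k_0$ is strictly larger than two and tends to two as $B\to\infty$. By continuity, $\chi$ then takes *every* value in an interval $\chi_0<\chi<1/2$.

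## 4 Directed growth without quantization

Lässig's argument restricts only directed states. We must therefore show that the fixed points (3.8) have no up-down symmetry.

### 4.1 Peaks and valleys

For three points on one chain, define the curvature $\kappa=2h(0)-h(x)-h(-x)$ and its stationary generating functions

$$W_\pm(q)=\lim_{x\to\infty}\frac1x\ln\langle e^{\pm q\kappa}\rangle,\qquad q>0 . \tag{4.1}$$

The plus sign probes peaks, and the minus sign probes valleys. At small $q$, these functions describe the tails of the scaling distribution of $\kappa$. Up-down symmetry would require $W_+=W_-$.

The Appendix gives

$$W_+(q)=\int_0^{2q}\theta(p)\,dp,\qquad W_-(q)\le2q\int_0^q\theta(p)\,\frac{dp}{p}. \tag{4.2}$$

For a single chain, both right sides equal $q^2$, the Brownian value.

Let $m(q)=q^{-1}\int_0^qD(p)\,dp$. Inserting (2.9) and integrating by parts, we find that symmetry would imply

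$$m(2q)\le\tfrac12\,m(q)+\int_0^1u\,m(2qu)\,du . \tag{4.3}$$

The right side is an average, with total weight one, of values of $m$ at smaller arguments.

At the fixed point, (3.8) gives $m(q/B)=\rho_B\,m(q)$ with $\rho_B\le1$. Hence $m$ attains its supremum on any interval $(0,Q]$. Choose $2q$ at a maximum. Then (4.3) forces $m$, and therefore $D(q)$, to be constant.

This is impossible if $\rho_B<1$. It is also impossible if $\rho_B=1$, since for large $B$ the function $D(q)$ follows the nonconstant two-chain crossover in each period. The stationary state is therefore directed.

### 4.2 Euclidean substrates

The calculation in the Appendix also applies to the isotropic equation (1.1). There, scaling gives $E(q)-fq\sim q^{z/\chi}$, or equivalently $\theta\sim q^{(1-\chi)/\chi}$. For $\chi\le1/2$, the bound in (4.2) is attained. Both $W_\pm$ are then proportional to $q^{1/\chi}$, with

$$W_+/W_-=2^{(1-\chi)/\chi}(1-\chi).$$

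A Legendre transform gives the ratio of the two tails,

$$\frac{\ln\mathrm{Prob}(\kappa<-H)}{\ln\mathrm{Prob}(\kappa>H)}\simeq2\,(1-\chi)^{\chi/(1-\chi)}\qquad(x^\chi\ll H\ll x). \tag{4.4}$$

The ratio is one at $\chi=1/2$ and exceeds one for every smaller positive $\chi$. With the exponents of refs. [7,8], it is about $1.47$ in $d=2$ and $1.68$ in $d=3$.

### 4.3 Discussion

The hierarchical bundles have short-ranged dynamics, uncorrelated Gaussian noise, exact Galilei invariance, and a directed stationary state with a single scaling exponent. Their exponents nevertheless violate (1.2). We have not constructed their operator product expansion. Its physical consequences used in refs. [5,6], stationarity and a linear spectrum of dimensions, are present.

The example singles out the inference from directedness to an anomaly of integer order. The asymmetry of Section 4 comes from the term $q^{z/\chi}$ in the replica energy of positive charges. This term exists for any real exponent and need not belong to a power series in $q$. Eq. (4.4) shows that directedness is automatic for $\chi<1/2$, so it cannot select special values.

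The result has definite limits. The bundles have discrete scale invariance and are Galilei invariant along one axis. A quantization peculiar to Euclidean space is not logically excluded, but it would need an ingredient absent from the original argument. The slope $\gamma$ belongs to the binary hierarchy and should not be extrapolated to $d=2$. We have also not evaluated $\rho$ in closed form.

Both new quantities can be measured. The number $\rho$ is the ratio of the large-distance and short-distance amplitudes of $S(x)$ for two weakly coupled chains. Eq. (4.4) is a parameter-free relation between the roughness exponent and the shape of the stationary state.

## Appendix

We derive (4.2) to leading order in $x$, at the level of optimal fluctuation theory [20]. Large upward deviations are carried by narrow favorable tubes in the medium. For the one-dimensional fixed point, this description is a theorem [21].

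We subtract the mean growth and write $\tilde E(q)=E(q)-fq$. The calculation uses three standard properties.

1. A string segment with duration $\Delta s$ and displacement $\Delta X$ has log weight $-\Delta X^2/(2\Delta s)+G$. By Galilei invariance, the law of $G$ is independent of $\Delta X$. To leading order, $\ln\langle e^{qG}\rangle=\tilde E(q)\Delta s$.
2. Segments in disjoint regions are independent.
3. A negative $G$ of order $x$ requires depressing an extended region. Its cost grows faster than $x$ and excludes it at this order.

We divide time into slabs of duration proportional to $x$. The sum over string positions at the slab boundaries then changes logarithms of averages only by $o(x)$.

Let $X(s)$ be the dominant path from a point $P$, and let $g(s)$ be its accumulated excess $G$. A string from another point $x_i$ can join this path by a straight segment at any time $s$. Any hops needed to reach the path can be copied at the same cost. Hence

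$$h(P)-h(x_i)\le g(s)-\frac12\int_0^s\dot X^2ds'+\frac{(X(s)-x_i)^2}{2s}. \tag{A.1}$$

Choose a function $q(s)$ decreasing from $Q$ to zero, and integrate (A.1) with weight $-dq(s)$. Averaging over the medium gives

$$\ln\big\langle e^{Q[h(P)-h(x_i)]}\big\rangle\le\int\tilde E(q(s))\,ds+\max_X\Big[-\frac12\int q\dot X^2ds-\frac12\int\frac{(X-x_i)^2}{s}\,dq\Big]. \tag{A.2}$$

If $s(p)$ is the time at which $q(s)$ falls below $p$, then (2.8) shows that the first term equals $\tfrac12\int_0^Q\theta(p)^2s(p)\,dp$.

**Peaks.** Put $P=0$ and $Q=2q$, and average (A.1) over $x_i=\pm x$. Since $\int_0^s\dot X^2\ge X(s)^2/s$, the terms containing $X$ have a nonpositive sum. The bound becomes

$$\int_0^{2q}\Big[\frac{\theta(p)^2s(p)}2+\frac{x^2}{2s(p)}\Big]dp .$$

Choosing $s(p)=x/\theta(p)$ gives $x\int_0^{2q}\theta\,dp$.

This value is attained by a straight tube with gain rate $\dot g=\theta(q(s))^2/2$. For that tube, the right side of (A.1) is constant for $s\ge s(2q)$ and larger before. All joining times in the support of $dq$ are therefore optimal. Any further gain for the neighboring strings would require an additional rare fluctuation. This establishes the first part of (4.2).

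**Valleys.** First consider one charge $Q$ at $P=x$, compared with $x_i=0$. Define

$$\Theta(Q)=\int_0^Q\theta(p)\,\frac{dp}p,\qquad s(p)=\frac{Qx}{p\,\theta(p)},\qquad s_0=s(Q)=\frac{x}{\theta(Q)} .$$

The first term of (A.2) is then $Qx\Theta/2$.

Write $X=sV$, so that $\dot X^2=\frac{d}{ds}(sV^2)+s^2\dot V^2$. Integrate by parts for $s>s_0$, and bound the kinetic energy for $s<s_0$ by that of a straight segment. The bracket in (A.2) is at most

$$QxV(s_0)-\frac{Qx^2}{2s_0}-\frac12\int_{s_0}^\infty q\,s^2\dot V^2ds . \tag{A.3}$$

The flat initial state imposes $V(\infty)=0$. By the Cauchy-Schwarz inequality, the last integral is at least $V(s_0)^2/\Lambda$, where

$$\Lambda=\int_{s_0}^\infty\frac{ds}{q\,s^2}=\frac{\theta(Q)+\Theta(Q)}{Qx}. \tag{A.4}$$

Maximizing (A.3) over $V(s_0)$ gives $Q^2x^2\Lambda/2-Qx^2/(2s_0)=Qx\Theta/2$. The complete bound for one charge is thus $Qx\Theta(Q)$.

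A valley has two charges $Q=q$, at $x$ and $-x$. Their paths see independent media until the first time $s_1$ at which their coordinates coincide. If $s_1$ is finite, we set both multipliers to zero at that time. There are two cases:

- For $s_1>s_0$, the terms $\pm QxV(s_1)$ cancel between the two paths. Both $\Lambda$ and the integral of $\tilde E$ decrease.
- For $s_1\le s_0$, the two brackets sum to at most $-Qx^2/s_1$, which is negative.

Merging therefore cannot increase the bound, and $W_-\le2q\Theta(q)$. This is the second part of (4.2).

Equality requires two mirror-image tubes that move apart in backward time, with speed $\Theta(q(s))$ and gain rate $\theta(q(s))^2/2$. These tubes make the right side of (A.1) constant for $s\ge s_0$. No shortcut improves on them if $\Theta\le\theta$, because the gain rate then exceeds the kinetic cost. For a pure power law, $\Theta/\theta=\chi/(1-\chi)$, so the condition is $\chi\le1/2$.

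In isotropic Euclidean space, $X$ is a vector. Its transversal components add only nonpositive terms to the same bounds, and the optimal tubes are unchanged.
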